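# A Near-Optimal Gradient-Based Excitation Filter for Weakly Correlated Ground States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary coupled-cluster (UCC) circuits become affordable only after most excitations are removed. The Gradient-Based Excitation Filter of He et al. removes them classically in $O(K^8)$ time for $K$ orbitals, but it bounds neither the energy error nor the excess circuit size. This paper gives a filter with both guarantees. It applies when the interaction per orbital is at most a small multiple $\lambda$ of the orbital gap, and it needs no geometric locality. We first prove that the Hartree-Fock gradients of the dressed Hamiltonian determine the energy error within a factor $1+O(\lambda)$, uniformly in $K$. Now suppose that some small-angle sub-ansatz of the rank-ordered UCC product has size $M$ and error $\epsilon$. Our algorithm then finds one, together with its angles, of size $(1+O(\lambda))M+O(\log(2M/\epsilon))$ and error $(1+O(\lambda))\epsilon$. Its classical cost is $\tilde O(L+K(M/\epsilon)^{3/2})$ for a Hamiltonian with $L$ terms. In particular, it comes within any fixed tolerance of the exact energy in $\tilde O(K^4)$ time. Finally, achieving the factor $1+c\lambda$ is NP-hard for some constant $c>0$, so the dependence on $\lambda$ is optimal.

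## 1 INTRODUCTION

Predicting chemical behavior requires accurate ground-state energies. Full Configuration Interaction (FCI) supplies them at exponential cost. The Variational Quantum Eigensolver (VQE) [1] instead prepares a trial state with a parameterized circuit. A common choice is the disentangled UCC ansatz, which becomes exact when all excitation ranks are included [2]. Even its restriction to singles and doubles has $O(K^4)$ factors, so one must decide which excitations to keep.

One-shot filters decide by second-order Møller-Plesset (MP2) amplitudes [3] or by single-excitation energy gains [4]. The Gradient-Based Excitation Filter (GBEF) of He et al. [5] uses gradients at the Hartree-Fock state. It leaves two gaps. (1) Its theorem relates gradients to correlation energy only qualitatively. (2) An excitation with zero initial gradient is discarded, even if it becomes important once others have been applied.

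Iterative methods address the second gap. They include ADAPT-VQE [6], the selected projective quantum eigensolver (SPQE) [7], iterative qubit coupled cluster [8], stochastic prescreening [9], and classical circuit growth by Majorana propagation [10]. Some rigorous results are available:

- Plazanet and Ayral [11] prove conditional convergence of projective iterations. They also bound the energy error from above by the residuals, provided the trial energy lies below the first excited level.
- Sohail and Koike-Akino [12] prove convergence of an adaptive method under assumptions on the energy landscape.
- Schneider [13] proves quasi-optimality of non-unitary coupled cluster within a given excitation space.

To our knowledge, no earlier result bounds the size of the selected ansatz by that of the best selection. For general variational circuits, even approximating the optimal depth is QCMA-hard [14].

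In this work we determine how well the selection problem can be solved at weak correlation. The resulting algorithm is called the Dressed-Gradient Excitation Filter (DGEF). It is within a factor $1+O(\lambda)$ of the best selection in size and error simultaneously, and we prove a hardness result of the same order.

Several ingredients come from earlier work. The underlying fixed-point map is the projective update of Stair and Evangelista [7]. Gradients of a dressed Hamiltonian appear in [8], and propagation of excitation strings in [15]. Size-independent local norms follow Kirkwood and Thomas and Bravyi, DiVincenzo and Loss [16]. Relative bounds of the type (8) are standard in gap-stability proofs [17], and differential inequalities along a unitary flow are used for Fermi gases in [18]. Soft thresholding and comparison with best $M$-term approximations come from numerical analysis [19].

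## 2 Methods

### 2.1 Notation and assumptions

Consider $K$ spin orbitals. Put $b_p=\hat a_p$ for virtual orbitals, $b_p=\hat a_p^\dagger$ for occupied orbitals, and $n_p=b_p^\dagger b_p$. Then $b_p|HF\rangle=0$.

A *string* $m$ is a product of one factor from $\{b_p,b_p^\dagger,n_p,1-n_p\}$ for each $p$ in a set $s(m)$, its support. All strings below conserve the electron number. For an expansion $W=\sum_m w_m m$, define

$$\|W\|=\max_p\sum_{m:\,p\in s(m)}2^{|s(m)|}|w_m|.$$

At fixed electron number, normal ordering writes a real electronic Hamiltonian as

$$\mathscr H=E_{HF}+F+V,\qquad F=\sum_p\Delta_pn_p,\qquad V=\sum_m v_m m .$$

Here $\Delta_p$ is the distance of the orbital energy from the middle of the gap. The operator $V$ has $L=O(K^4)$ terms, each supported on at most four orbitals. Any off-diagonal Fock elements are placed in $V$, so localized orbitals are allowed. The FCI energy is denoted $E_0$.

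We choose units with $1\le\Delta_p\le\omega$ and assume *weak correlation*:

$$\|V\|\le\lambda\le\lambda_0. \tag{1}$$

The small constant $\lambda_0>0$, all constants $C$, and all $O(\cdot)$ bounds depend only on $\omega$, never on $K$. Costs count real-arithmetic operations and random draws. The symbol $\tilde O$ hides logarithmic factors.

An *excitation* $\mu$ is a nonempty set of equally many occupied and virtual orbitals, so $|\mu|$ is twice its rank. Let

$$T_\mu=\prod_{p\in\mu}b_p^\dagger,\quad |\mu\rangle=T_\mu|HF\rangle,\quad A_\mu=T_\mu-T_\mu^\dagger,\quad B_\mu=T_\mu+T_\mu^\dagger,\quad D_\mu=\sum_{p\in\mu}\Delta_p .$$

Then $[F,A_\mu]=D_\mu B_\mu$. List all excitations so that $|\mu_1|\le|\mu_2|\le\cdots$, breaking ties by a fixed, quickly evaluated rule such as lexicographic order. The ansatz is

$$U=e^{\theta_{\mu_1}A_{\mu_1}}e^{\theta_{\mu_2}A_{\mu_2}}\cdots .\tag{2}$$

Higher ranks thus act first on $|HF\rangle$, as in the usual convention of doubles before singles.

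We use the rescaled angles $u_\mu=\sqrt{D_\mu/|\mu|}\,\theta_\mu$. The size of a sub-ansatz is its number of ladder operators,

$$\operatorname{size}(u)=\sum_{\mu:\,u_\mu\ne0}|\mu| ,$$

and the size of a set of excitations is defined likewise. We use the norms

$$\|u\|_1=\sum_\mu|\mu||u_\mu|,\qquad \|u\|_2^2=\sum_\mu|\mu|u_\mu^2,\qquad \|u\|_{\rm loc}=\max_p\sum_{\mu\ni p}2^{|\mu|}|\mu||u_\mu| .$$

Since $|\mu|\ge2$, we have $\|u\|_\infty\le\|u\|_{\rm loc}/8$ and $\|u\|_1\le K\|u\|_{\rm loc}/8$. A real vector $u$ is *admissible* if $\|u\|_{\rm loc}\le7\lambda$. This limits the total rotation per orbital, but not the number or rank of the excitations.

The dressed Hamiltonian is $\bar{\mathscr H}=U^\dagger\mathscr HU$, and the energy is $E(u)=\langle HF|\bar{\mathscr H}|HF\rangle$. The *dressed gradients* are

$$g_\mu(u)=\langle HF|[\bar{\mathscr H},A_\mu]|HF\rangle=2\langle\mu|\bar{\mathscr H}|HF\rangle .$$

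GBEF uses $g_\mu(0)$. Finally, set

$$x_\mu(u)=\frac{g_\mu(u)}{2\sqrt{|\mu|D_\mu}},\qquad \Phi(u)=u-x(u),\qquad X(u)=\|x(u)\|_2^2=\sum_\mu\frac{g_\mu(u)^2}{4D_\mu}.$$

### 2.2 Dressed-Gradient Excitation Filter algorithm

The filter rests on a quantitative counterpart of Theorem 1 of [5]. All proofs are in the Appendix.

**Theorem 1.** *Under (1), every admissible $u$ satisfies*

$$(1-C\lambda)X(u)\le E(u)-E_0\le(1+C\lambda)X(u).$$

At $u=0$, the scores $g_\mu^2/4D_\mu$ therefore sum to the magnitude of the correlation energy, with *relative* error $O(\lambda)$. At other $u$ they sum to the energy still missing. The error may exceed the spectral gap, and the overlap with the ground state may be exponentially small in $K$.

For thresholds $\beta_\mu\ge0$, define $\operatorname{Soft}_\beta(z)_\mu=\operatorname{sgn}(z_\mu)(|z_\mu|-\beta_\mu)_+$. Given a resolution $\tau\in(0,1]$, the subroutine $\mathrm{Solve}(\beta)$ starts from $u=0$ and repeats the following $\lceil\log_2(1/\tau)\rceil+1$ times:

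$$z\leftarrow\text{the Monte Carlo estimate of }\Phi(u)\text{ from Lemma 2},\qquad u\leftarrow\operatorname{Soft}_\beta(z).$$

It returns the last pair $(u,z)$. Only nonzero entries are stored.

DGEF takes a size budget $M\ge1$ and a target error $0<\epsilon\le M$, and proceeds as follows.

(1) Set $\tau=\sqrt{\epsilon/M}$. If $M<\log_2(7/\tau)$, replace $M$ by $8+\log_2(M/\epsilon)$ and recompute $\tau$.

(2) Run Solve with all thresholds equal to $\tau$, obtaining $(u',z')$.

(3) List the excitations with $|z'_\mu|>\sqrt\lambda\,\tau$ in decreasing order of $|z'_\mu|$.

(4) If the list has size at least $(1+\lambda)M$, let $S$ be its shortest prefix of at least that size, and put $\beta=\min_{\mu\in S}|z'_\mu|$. Otherwise let $S$ be the whole list, and put $\beta=\sqrt\lambda\,\tau$.

(5) Run Solve with threshold $\lambda\tau$ on $S$ and $\beta+\tau$ outside $S$, obtaining $(u'',z'')$.

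(6) Output the circuit (2) with parameters $u''$.

Steps 3 and 4 are the sorting and truncation of GBEF, applied to self-consistent scores. Step 5 refits the angles. Its threshold outside $S$ is finite because many small changes can add coherently in one discarded gradient, and that excitation must then be readmitted. No quantum measurements are needed.

## 3 Results

The main result compares DGEF with every admissible sub-ansatz of (2).

**Theorem 2.** *Assume (1), and let $M\ge1$ and $0<\epsilon\le M$. Suppose some admissible $u^\circ$ has $\operatorname{size}(u^\circ)\le M$ and $E(u^\circ)-E_0\le\epsilon$. With probability at least $0.9$, DGEF halts within $\tilde O(L+K(M/\epsilon)^{3/2})$ operations and returns an admissible $u''$ with*

$$\operatorname{size}(u'')\le(1+C\lambda)M+C\log(2M/\epsilon),\qquad E(u'')-E_0\le(1+C\lambda)\epsilon .$$

Every set $S$ of excitations takes part in this comparison. Indeed, Lemma 1 shows that $u\mapsto\mathbf 1_S\Phi(u)$ is a contraction of the admissible ball. Its fixed point solves the projective equations $g_\mu=0$ for $\mu\in S$. When $S$ contains all excitations, Theorem 1 shows that this point gives the exact ground state.

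The hypothesis of Theorem 2 always holds for a polynomial budget.

**Corollary.** *Assume (1), and let $0<\epsilon\le K$. With probability at least $0.9$, DGEF finds a circuit of size $O(K^2/\epsilon)$ with energy at most $E_0+\epsilon$, using $\tilde O(L+K^4/\epsilon^3)$ operations.*

At a fixed error per orbital, the cost is thus nearly linear in the length of the input. The next theorem shows that the approximation factor has the right order.

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. Fix $\omega=1$ and a rational $\lambda\in(0,\lambda_0]$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized classical algorithm running in time $\operatorname{poly}(K,M,1/\epsilon)$ achieves the bounds of Theorem 2 with both factors $1+C\lambda$ replaced by $1+c\lambda$. This holds for two electrons, and even if the output may use arbitrary angles, orderings and repetitions of excitations.*

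Table 1 compares the guarantees. The undressed gradients are antisymmetrized two-electron integrals up to a factor of two, so GBEF itself can also be run in $\tilde O(K^4)$ time. The essential gain is in the last two columns.

**Table 1.** Proved guarantees under (1).

| Method | Selection cost | Energy error | Size relative to the best selection |
|---|---|---|---|
| GBEF [5] | $O(K^8)$ as published | can have a positive floor (Sec. 5.5) | no bound |
| MP2 screening [3] | $\tilde O(K^4)$ given the integrals | can have a positive floor (Sec. 5.5) | no bound |
| Adaptive and projective solvers [6, 7] | repeated quantum measurements | conditional results [11, 12] | no bound known |
| DGEF | $\tilde O(L+K(M/\epsilon)^{3/2})$ | $(1+O(\lambda))\epsilon$ | factor $1+O(\lambda)$, plus an additive logarithm |

## 4 Conclusion

At weak correlation, excitations can be selected classically within a factor $1+O(\lambda)$ of the optimum in both size and error. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, only the constant multiplying $\lambda$ in this factor can be improved.

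The results have three limitations.

- Condition (1) is restrictive. The proofs give a small $\lambda_0$, and an unscreened Coulomb tail violates (1) in a large enough system. We do not claim that the molecules studied in [5] satisfy it.
- Theorem 2 compares with small-angle sub-ansätze of a fixed product. Circuits that reorder or repeat excitations, as ADAPT-VQE may, could be shorter on particular instances.
- No numerical experiments were performed.

## 5 APPENDIX

### 5.1 Expansion of the dressed Hamiltonian

**Lemma 1.** *For admissible $u$, we have $\bar{\mathscr H}=E_{HF}+F+W$ with $\|W\|\le C\lambda$. The map $\Phi$ preserves the admissible ball. On this ball it has a Lipschitz constant $q\le C\lambda$ in both $\|\cdot\|_{\rm loc}$ and $\|\cdot\|_1$.*

We take $\lambda_0$ small enough that $q\le1/8$.

*Proof.* **Paths.** A product of two strings is zero or a signed string on the union of their supports. The commutator $[m,A_\mu]$ vanishes if $s(m)\cap\mu=\emptyset$. Otherwise, the factor of $m$ on a shared orbital forces two of $mT_\mu$, $T_\mu m$, $mT_\mu^\dagger$, $T_\mu^\dagger m$ to vanish. So the commutator consists of at most two signed strings, each supported on $s(m)\cup\mu$.

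Apply the conjugations continuously, with $\mu=\mu(t)=\mu_j$ for $t\in(j-1,j]$. Then

$$\dot W=\theta_\mu D_\mu B_\mu+\theta_\mu[W,A_\mu],\qquad W(0)=V.$$

The Dyson series expresses $W$ as a sum over *paths*. A path begins with one of two kinds of seed:

- a $V$-seed is a string $m$ at time $0$, with weight $v_m$;
- an $F$-seed is $T_{\mu(t)}$ or $T_{\mu(t)}^\dagger$ at time $t$, with weight $\theta_\mu D_\mu\,dt$.

At finitely many later times, the path replaces its string by one term of the commutator and multiplies its weight by $\pm\theta_\mu\,dt$.

The $F$-seeds that undergo no commutator sum to $\sum_\mu\theta_\mu D_\mu B_\mu$. Let $N$ be the sum of all other paths. Then

$$\Phi_\nu(u)=-\frac{\langle\nu|N|HF\rangle}{\sqrt{|\nu|D_\nu}}.\tag{3}$$

**A weight adapted to the ordering.** Allow complex angles with $r=\|\theta\|_{\rm loc}\le1/8$, reading $U^\dagger$ as $U^{-1}$. Put $\rho=4r$ and

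$$a(t)=4\cdot2^{|\mu(t)|}|\theta_{\mu(t)}|,\qquad \zeta_p(t)=\int_{t'>t}a(t')\mathbf 1[p\in\mu(t')]\,dt',\qquad w_t(Y)=2^{|Y|}e^{\sum_{p\in Y}\zeta_p(t)}.$$

Later excitations are at least as large as the present one, so

$$\zeta_p(t)\le\rho/|\mu(t)|\le\rho/2.\tag{4}$$

Since $e^\rho\le2$, every set $Y$ that meets $\mu=\mu(t)$ satisfies

$$2|\theta_\mu|\,w_t(Y\cup\mu)\le a(t)w_t(Y)\le-\dot w_t(Y).\tag{5}$$

In words, the decay of $w_t$ pays for the branching of the paths.

Let $f_Y(t)$ be the total absolute weight of the paths with support $Y$ at time $t$. Put $\ell_p=\sum_{Y\ni p}w_t(Y)f_Y(t)$. By (5), paths already containing $p$ contribute nonpositively to $\dot\ell_p$. Other paths can acquire $p$ only if $p\in\mu$. Hence

$$\dot\ell_p\le\mathbf 1[p\in\mu]\,a(t)\sum_{p'\in\mu}\ell_{p'}+\sigma_p,$$

where $\sigma_p$ is the contribution of new seeds. We have $\int\mathbf 1[p\in\mu]\,a\,|\mu|\,dt\le\rho\le1/2$. Integration therefore gives

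$$\max_{p,t}\ell_p(t)\le2\max_p\Big(\ell_p(0)+\int\sigma_p\,dt\Big).$$

Apply this to each kind of seed separately. For $V$-seeds, $\ell_p(0)\le e^{2\rho}\lambda$, which gives the bound $6\lambda$. For $F$-seeds, $\int\sigma_p\,dt\le4\omega r$, which gives $8\omega r$.

The $F$-seeded paths in $N$ have degree at least two in $\theta$. Comparing with the angles $\theta/(8r)$ bounds their contribution by $(8r)^2\omega$. Thus, even when absolute values are taken path by path,

$$\|W\|\le6\lambda+8\omega r,\qquad\|N\|\le6\lambda+64\omega r^2.\tag{6}$$

If $m|HF\rangle=\pm|\nu\rangle$, then $\nu\subseteq s(m)$. Also $D_\nu\ge|\nu|$. So (3) gives $\|\Phi\|_{\rm loc}\le\|N\|$, which is at most $7\lambda$ when $r\le7\lambda$ and $\lambda_0$ is small.

**Contraction in the local norm.** The two seed contributions to $\Phi$ are holomorphic in $u$. The first is bounded by $6\lambda$ on the ball of radius $1/8$. The second is bounded by $C\lambda^2$ on the ball of radius $14\lambda$. Cauchy's estimate bounds both derivatives by $C\lambda$ on the admissible ball.

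**Contraction in $\|\cdot\|_1$.** Let $U_>$ be the product of the factors to the right of $\mu$ in (2), and put $\tilde A_\mu=U_>^\dagger A_\mu U_>$. Then $\partial\bar{\mathscr H}/\partial\theta_\mu=[\bar{\mathscr H},\tilde A_\mu]$, so

$$\partial N/\partial\theta_\mu=[F,\tilde A_\mu-A_\mu]+[W,\tilde A_\mu].\tag{7}$$

Expand $\tilde A_\mu$ in paths starting from $T_\mu$ and $-T_\mu^\dagger$ at the end of the time interval of $\mu$. By (5), $\sum_Yw_t(Y)f_Y(t)$ does not increase. By (4), it is initially at most $2\cdot2^{|\mu|}e^\rho$. The two paths without commutators contribute $2\cdot2^{|\mu|}$ to its final value.

Every other path has $|s(m)|\ge|\mu|$, and $j/2^j$ decreases for $j\ge2$. Hence $\tilde A_\mu-A_\mu=\sum_m c_mm$ with

$$\sum_m|s(m)||c_m|\le2(e^\rho-1)|\mu|\le C\lambda|\mu|.$$

Now $[F,m]$ is $m$ times a scalar of modulus at most $\omega|s(m)|$. Also, $[W,m]$ has total absolute weight at most $2\|W\||s(m)|$. So (7) has total absolute weight at most $C\lambda|\mu|$. By (3),

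$$\sum_\nu|\nu|\,|\partial\Phi_\nu/\partial u_\mu|\le C\lambda|\mu|,$$

which is the required bound. ∎

### 5.2 Gradients and the energy error

**Theorem 1 (restated).** *For admissible $u$, $E(u)-E_0=(1+O(\lambda))X(u)$.*

*Proof.* Let $\eta=C\lambda\le1/4$ bound $\|W\|$. Define

$$\gamma_\mu=g_\mu/2,\quad \xi_\mu=\gamma_\mu/D_\mu,\quad R=\sum_\mu\gamma_\mu B_\mu,\quad A=\sum_\mu\xi_\mu A_\mu,\quad\mathcal N_Y=\sum_{p\in Y}n_p .$$

Then $[F,A]=R$, $X=\sum_\mu D_\mu\xi_\mu^2$, and $\sum_{\mu\ni p}2^{|\mu|}|\gamma_\mu|\le\eta$. Brackets below denote expectations in an arbitrary unit vector $\psi$.

**Reduction to $F+R$.** Call a string *pure* if all its factors lie in $\{b^\dagger,1-n\}$, or all lie in $\{b,1-n\}$. For a pure string $m$, let $m^0$ be $m$ with the factors $1-n$ deleted. For other strings, put $m^0=0$. Comparing the actions on $|HF\rangle$ and $\langle HF|$ shows that $\sum_m w_mm^0=E(u)-E_{HF}+R$.

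The operator $m-m^0$ has operator norm at most one. It is annihilated on both sides by $\prod_{p\in s(m)}(1-n_p)$. Therefore $|\langle m-m^0\rangle|\le\langle\mathcal N_{s(m)}\rangle$. Summing and using $\sum_pn_p\le F$ gives

$$(1-\eta)F+R\le\bar{\mathscr H}-E(u)\le(1+\eta)F+R.\tag{8}$$

**A commutator estimate.** With $C_{\mu\nu}=[T_\mu^\dagger,T_\nu]$, we have

$$[R,A]=\sum_{\mu,\nu}\gamma_\mu\xi_\nu(C_{\mu\nu}+C_{\mu\nu}^\dagger).$$

Disjoint pairs contribute nothing. Extend the notation $T_Y$ to arbitrary sets $Y$, with $T_\emptyset=1$. For overlapping pairs,

$$C_{\mu\nu}=T_{\nu\setminus\mu}\Big(\pm\prod_{p\in\mu\cap\nu}(1-n_p)\pm\prod_{p\in\mu\cap\nu}n_p\Big)T_{\mu\setminus\nu}^\dagger .$$

The middle factor has operator norm one, and $\|T_Y^\dagger\psi\|^2\le\langle\mathcal N_Y\rangle$ for $Y\ne\emptyset$. Put

$$J=\sum_\mu2^{|\mu|}|\gamma_\mu|\langle\mathcal N_\mu\rangle\le\eta\langle F\rangle .$$

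There are three cases.

- *Equal sets.* We have $0\le1-C_{\mu\mu}\le\mathcal N_\mu$. These terms give $2X$, with an error of at most $2\eta J$.
- *Overlapping sets, neither containing the other.* Each ordered pair gives at most $|\gamma_\mu\gamma_\nu|(\langle\mathcal N_\mu\rangle+\langle\mathcal N_\nu\rangle)$. The sum of $|\gamma_\nu|$ over all $\nu$ meeting $\mu$ is at most $\eta|\mu|$. The total is at most $2\eta J$.
- *Nested sets $\mu\subsetneq\nu$.* Since $D_\mu\le D_\nu$, the two orders together give at most $4|\gamma_\nu\xi_\mu|\langle\mathcal N_\nu\rangle^{1/2}\le2|\gamma_\nu|(\xi_\mu^2+\langle\mathcal N_\nu\rangle)$. Each $\nu$ has at most $2^{|\nu|}$ subsets, so the total is at most $2\eta X+2J$.

Adding the three cases gives

$$|\langle[R,A]\rangle-2X|\le3\eta\,(X+\langle F\rangle).\tag{9}$$

**Integration.** Let $f(t)\ge0$ be the expectation of $F$ in $e^{-tA}\psi$. In this state, $\langle R\rangle=-f'(t)$ and $\langle[R,A]\rangle=f''(t)$. So (9) gives $|f''-2X|\le3\eta(X+f)$.

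Put $G=X+f(0)+|f'(0)|$. Integrating twice shows that $\sup_{|t|\le2}f\le CG$. Hence, for $|t|\le2$,

$$f(t)=f(0)+tf'(0)+t^2X+O(\eta G),\qquad f'(t)=f'(0)+2tX+O(\eta G).\tag{10}$$

First take $\psi=|HF\rangle$, for which $f(0)=f'(0)=0$. Evaluating (8) in $e^{-A}\psi$ yields

$$E_0-E(u)\le(1+\eta)f(1)-f'(1)=-(1+O(\eta))X.$$

Next let $\psi$ be arbitrary. From $f(\pm1)\ge0$ and (10) we get $G\le3(X+f(0))$. For $1\le t\le2$, the inequality $f(-t)\ge0$ then gives

$$t\langle R\rangle\ge-(1+C\eta)\langle F\rangle-(t^2+C\eta)X .$$

Choose $t=(1+C\eta)/(1-\eta)$. This shows $(1-\eta)F+R\ge-(1+O(\eta))X$, and (8) gives the matching lower bound on $E_0$. ∎

### 5.3 Classical evaluation

Put $k=\log_2(7/\tau)$.

**Lemma 2.** *Let $u$ be admissible and supported on excitations with $|\mu|\le k$. After $\tilde O(L)$ preprocessing of $V$, one can compute a sparse vector $z$ in expected time $\tilde O(\operatorname{size}(u)+K\tau^{-3})$ such that, with probability at least $1-\delta$,*

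$$|z_\nu-\Phi_\nu(u)|\le\tfrac\tau4(\phi_\nu+\lambda\tau)\quad\text{for all }\nu.\tag{11}$$

*Here $\phi\ge0$ satisfies $\|\phi\|_{\rm loc}\le7\lambda$, and the cost is polylogarithmic in $1/\delta$.*

*Proof.* The seeds have total absolute weight $Z\le C\lambda K$. Draw one in proportion to its absolute weight. Give each orbital $p$ in the current support a Poisson clock of rate $4|\theta_{\mu(t)}|\mathbf 1[p\in\mu(t)]$.

When the clock of $p$ rings, return zero unless $p$ is the least element of $s(m)\cap\mu(t)$. If it is, choose one of the two commutator terms with a fair coin, returning zero if that term vanishes.

Given its seed, a surviving path with $j$ commutators has probability density $e^{-I}\prod2|\theta_\mu|$. The product runs over its commutators, and $I$ is the total integrated clock rate. By (4), the clocks of the seed contribute at most $2\rho$ to $I$, and the clocks added by each commutator contribute at most $\rho$. The ratio of absolute weight to density is therefore

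$$Z2^{-j}e^I\le Ze^{2\rho}(e^\rho/2)^j\le3Z .$$

The same bounds show that the rings are dominated by a Poisson branching process with offspring mean $\rho\le1/2$. Their number thus has an exponential tail. Ring times are found by binary search in cumulative lists kept for each orbital. One sample consequently has polylogarithmic expected cost.

If the path belongs to $N$ and its string maps $|HF\rangle$ to $\pm|\nu\rangle$, record at coordinate $\nu$ its contribution to (3) divided by its density. Otherwise record zero. The sample has mean $\Phi(u)$. Let $\phi$ be its entrywise absolute mean, so that $\|\phi\|_{\rm loc}\le7\lambda$ by (6). Coordinate $\nu$ is bounded by $3Z$ and has variance at most $3Z\phi_\nu$.

Let $z$ be the average of $n$ samples. By Bernstein's inequality, (11) fails at a given $\nu$ with probability at most

$$2\exp\Big(-\frac{n\tau^2(\phi_\nu+\lambda\tau)}{112Z}\Big)\le2\exp\Big(-\frac{n\tau^3}{CK}\Big).$$

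Apply a union bound to the at most $(K+1)^{k'}$ excitations with $|\nu|\le k'$, where $k'=\lceil C\log(2K/\tau\delta)\rceil$. The remaining excitations have $\sum\phi_\nu\le7\lambda K2^{-k'}$. By Markov's inequality, their total error exceeds $\lambda\tau^2/4$ with probability at most $\delta/2$. So $n=\tilde O(K\tau^{-3})$ suffices. ∎

**Lemma 3.** *Suppose all $\beta_\mu\ge\lambda\tau$. With probability at least $0.95$, $\mathrm{Solve}(\beta)$ takes $\tilde O(L+K\tau^{-3})$ operations and returns an admissible $u=\operatorname{Soft}_\beta(z)$ with $\|z-\Phi(u)\|_\infty\le\lambda\tau$.*

*Proof.* Suppose (11) holds in every round. Let $u^{(j)}$ be an admissible iterate, let $y=\Phi(u^{(j)})$, and let $z$ be its estimate.

By (11), $\|z-y\|_\infty\le\lambda\tau/2$. Each entry of $u^{(j+1)}=\operatorname{Soft}_\beta(z)$ thus lies between $0$ and $y_\mu$, so $u^{(j+1)}$ is admissible.

Both $\operatorname{Soft}_\beta(z)$ and $\operatorname{Soft}_\beta(y)$ vanish outside the set $\{\mu:|y_\mu|\ge\lambda\tau/2\}$. The indicator of this set has local norm at most $14/\tau$. The set therefore has size $O(K/\tau)$ and its members have $|\mu|\le k$, so Lemma 2 applies in the next round. Soft thresholding is entrywise 1-Lipschitz, so

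$$\|\operatorname{Soft}_\beta(z)-\operatorname{Soft}_\beta(y)\|_{\rm loc}\le\tfrac\tau4(7\lambda+14\lambda)\le6\lambda\tau .$$

The increments $d_j=\|u^{(j+1)}-u^{(j)}\|_{\rm loc}$ thus obey $d_0\le7\lambda$ and $d_j\le qd_{j-1}+12\lambda\tau$. The last increment is at most $21\lambda\tau$. Hence the returned pair satisfies

$$\|z-\Phi(u)\|_\infty\le\lambda\tau/2+21q\lambda\tau/8\le\lambda\tau .$$

A union bound over the rounds and Markov's inequality for the running time give the stated probability. ∎

### 5.4 Near-optimality

*Proof of Theorem 2.* Step 1 ensures $M\ge k$. If it changes $M$, it raises $M$ to $O(\log(2M/\epsilon))$. This preserves the hypothesis and is absorbed by the stated bounds. We use the adjusted value from now on.

Assume both calls to Solve succeed. Write $y^\circ,y',y''$ for the values of $\Phi$ at $u^\circ,u',u''$, and similarly for $x$. Let $S^\circ$ be the support of $u^\circ$. By Theorem 1,

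$$\|x^\circ\|_2^2\le\epsilon_1:=(1+C\lambda)\epsilon\le2\tau^2M .$$

**The first pass is close to the competitor.** On $S^\circ$, the triangle inequality gives

$$|u'_\mu-u^\circ_\mu|\le\tfrac32\tau+|y'_\mu-y^\circ_\mu|+|x^\circ_\mu| .$$

Outside $S^\circ$ we have $y^\circ_\mu=-x^\circ_\mu$, so

$$|u'_\mu|\le\big(|y'_\mu-y^\circ_\mu|+|x^\circ_\mu|-\tau/2\big)_+ .$$

Use $|x|\le\tau/2+x^2/(2\tau)$ in both bounds, sum with weights $|\mu|$, and apply Lemma 1. This gives $\|u'-u^\circ\|_1\le3\tau M+q\|u'-u^\circ\|_1$. Hence

$$\|u'-u^\circ\|_1\le4\tau M,\qquad\|y'-y^\circ\|_1\le4q\tau M.\tag{12}$$

**The selected set leaves a small tail.** Let $M_S$ be the size of $S$. Every listed excitation has $|y'_\mu|\ge\lambda\tau/2$, and hence $|\mu|\le k$. Therefore

$$M_S\le(1+\lambda)M+k\le3M.$$

By construction, $|z'_\mu|\ge\beta$ on $S$ and $|z'_\mu|\le\beta$ elsewhere. Put $\beta_\pm=\beta\pm\lambda\tau$ and

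$$\Psi(y)=\sum_\mu|\mu|\min(y_\mu^2,\beta_+^2).$$

This function is $2\beta_+$-Lipschitz in $\|\cdot\|_1$. Moreover,

$$\Psi(y')\ge\|y'\mathbf 1_{S^c}\|_2^2+\beta_-^2M_S,\qquad\Psi(y^\circ)\le\epsilon_1+\beta_+^2M .$$

Combining these bounds with (12) gives

$$\|y'\mathbf 1_{S^c}\|_2^2\le\epsilon_1-\beta^2(M_S-M)+C\lambda\tau(\beta+\tau)M.\tag{13}$$

We also have

$$\|u'\mathbf 1_{S^c}\|_1\le4\tau M.\tag{14}$$

To see this, consider the two cases of Step 4. In the first, $S$ contains the largest entries of $|u'|$ and has size at least that of $S^\circ$. So $\|u'\mathbf 1_{S^c}\|_1\le\|u'\mathbf 1_{(S^\circ)^c}\|_1$, and (12) applies. In the second, $u'$ vanishes outside $S$.

**The second pass readmits little.** Put $d=y''-y'$. On $S$ we have $|u''_\mu-u'_\mu|\le2\tau+|d_\mu|$. Outside $S$ we have $|z''_\mu|\le\beta+2\lambda\tau+|d_\mu|$, so

$$|u''_\mu|\le(|d_\mu|-\tau/2)_+ .\tag{15}$$

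Together with (14), these bounds give $\|u''-u'\|_1\le10\tau M+\|d\|_1$. Lemma 1 then yields

$$\|d\|_1\le12q\tau M.\tag{16}$$

By (15), the support of $u''$ outside $S$ has size at most $2\|d\|_1/\tau\le24qM$. Thus $\operatorname{size}(u'')\le(1+\lambda+24q)M+k$, which proves the size bound.

**The final error.** On $S$ we have $|x''_\mu|\le2\lambda\tau$. Outside $S$, the entry $u''_\mu$ lies between $0$ and $y''_\mu$, so $|x''_\mu|\le\min(|y''_\mu|,\beta+2\tau)$. It follows that

$$(x''_\mu)^2\le(y'_\mu)^2+2(\beta+2\tau)|d_\mu|\qquad(\mu\notin S).$$

Summing and using (13) and (16), we obtain

$$X(u'')\le\epsilon_1-\beta^2(M_S-M)+C_1\lambda\tau(\beta+\tau)M$$

for some constant $C_1$.

In the first case of Step 4, $M_S-M\ge\lambda M$, and $-\beta^2+C_1\tau\beta\le C_1^2\tau^2/4$. In the second case, $\beta^2=\lambda\tau^2$. Either way,

$$X(u'')\le\epsilon_1+C\lambda\tau^2M\le(1+C\lambda)\epsilon .$$

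Theorem 1 gives the energy bound, and Lemma 3 gives the cost. ∎

*Proof of the Corollary.* Take the uniform threshold $\beta=\epsilon/(4\lambda K)$. By Lemma 1, $\operatorname{Soft}_\beta\circ\Phi$ has an admissible fixed point $u$. Put $y=\Phi(u)$. Then $\|y\|_1\le\lambda K$ and $|x_\mu(u)|=\min(|y_\mu|,\beta)$. Hence

$$E(u)-E_0\le2X(u)\le2\beta\|y\|_1\le\epsilon/2,\qquad\operatorname{size}(u)\le\|y\|_1/\beta\le K^2/\epsilon .$$

Apply Theorem 2 with budget $K^2/\epsilon$ and target error $\epsilon/2$. ∎

### 5.5 Hardness

*Proof of Theorem 3.* We use the following result [20]. For some $c_0>0$, it is NP-hard to find an independent set of at least $1-c_0$ times the maximum size in a graph of maximum degree three.

**The Hamiltonian.** Take such a graph, with $n$ vertices, adjacency matrix $\Gamma$ and independence number $\alpha\ge n/4$. Use one doubly occupied spatial orbital $0$, and one virtual spatial orbital for each vertex. Put

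$$P_v^\dagger=b_{v\uparrow}^\dagger b_{v\downarrow}^\dagger,\qquad T_v=P_v^\dagger P_0^\dagger,\qquad\kappa=\lambda/512,\qquad h=\kappa/n,$$

$$\mathscr H=\sum_pn_p+4h\sum_{v=1}^n(T_v+T_v^\dagger)+4\kappa\sum_{v,w=1}^n\Gamma_{vw}P_v^\dagger P_w .\tag{17}$$

Then $\|V\|\le\max(128nh,\,128h+384\kappa)\le\lambda$.

The span of $|HF\rangle$ and the states $|v\rangle=T_v|HF\rangle$ is invariant. On its orthogonal complement in the two-electron space, $\mathscr H=F\ge0$. On the span itself,

$$\frac{\mathscr H}4=\begin{pmatrix}0&h\mathbf 1^{\mathsf T}\\h\mathbf 1&I+\kappa\Gamma\end{pmatrix}.$$

In particular, $E_0$ can be computed to any inverse-polynomial accuracy in polynomial time.

**A bound for every circuit.** Given any excitation circuit, let $Y$ be the set of vertices both of whose spin orbitals it touches. Half of the orbitals of each excitation are virtual, so the circuit has size at least $4|Y|$. Its state has no component on $|v\rangle$ for $v\notin Y$.

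Let $Y$ span $e_Y$ edges, and put $Q=I+\kappa\Gamma_Y$, where $\Gamma_Y$ is the induced adjacency matrix. Completing the square bounds the energy below by $-4h^2\mathbf 1^{\mathsf T}Q^{-1}\mathbf 1$. We have

$$Q^{-1}=I-\kappa\Gamma_Y+\kappa^2\Gamma_YQ^{-1}\Gamma_Y,\qquad Q\ge1-3\kappa,\qquad\mathbf 1^{\mathsf T}\Gamma_Y^2\mathbf 1\le6e_Y .$$

For $\kappa\le1/9$, the energy $E$ of the circuit therefore satisfies

$$E\ge-4h^2(|Y|-\kappa e_Y).\tag{18}$$

The same calculation with all vertices gives $E_0\ge-4h^2n$.

**An admissible competitor.** Give the angle $-h$ to the excitations $T_v$ of a maximum independent set. This vector has size $4\alpha$ and local norm $64\alpha h\le7\lambda$. The resulting state has Hartree-Fock amplitude $\cos^\alpha h$ and other amplitudes $-\sin h\cos^jh$ for $0\le j<\alpha$. Its energy is at most

$$4\big(\alpha h^2-2\alpha h\sin h\cos^{2\alpha}h\big)\le-4h^2(\alpha-\kappa).$$

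**The reduction.** Try every possible value of $\alpha$, with a polynomial time limit. Take $M=4\alpha$ and a rational $\epsilon$ with

$$|E_0|-4h^2(\alpha-2\kappa)\le\epsilon\le|E_0|-4h^2(\alpha-3\kappa).$$

For the correct $\alpha$, the hypothesis of Theorem 2 holds, and $4h^2\kappa\le\epsilon\le4h^2n$.

Suppose an algorithm achieves the factors $1+c\lambda$. By the size bound and (18), its output has

$$|Y|\le\alpha+c\lambda n+O(\log n),\qquad|Y|-\kappa e_Y\ge\alpha-3\kappa-c\lambda n ,$$

where implied constants may now depend on the fixed $\lambda$. Hence $e_Y\le2c\lambda n/\kappa+O(\log n)$. Deleting one endpoint of each edge in $Y$ leaves an independent set of size at least

$$\alpha-1536\,cn-O(\log n).$$

Since $\alpha\ge n/4$, this exceeds $(1-c_0)\alpha$ for large $n$ whenever $c<c_0/6144$. Such an algorithm would therefore imply $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

The same model gives the error floor in Table 1. In (17), take a graph consisting of one edge, and delete the term $T_2+T_2^\dagger$. Only $T_1$ then has a nonzero Hartree-Fock gradient. GBEF and MP2 screening, at any positive threshold, stay in the span of $|HF\rangle$ and $|1\rangle$. The unique ground state is an eigenvector of an irreducible tridiagonal $3\times3$ matrix, so it has a nonzero component on $|2\rangle$. Both filters thus keep a positive error however small their threshold is, whereas the Corollary applies for every small $\epsilon>0$.

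## Data and code availability

No data or code were generated for this work.
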